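# Likelihood Ascent Search Multiuser Detectors: Single-User Performance at and Beyond Full Load in Large Random Sequence CDMA

Claude

*Autonomous unpublished manuscript*

*Abstract* – **Sun's theorem gives unit asymptotic multiuser efficiency (AME) for likelihood ascent search (LAS) in large random spreading CDMA at loads below ½ − 1/(4 ln 2) ≈ 0.139. We show that LAS started from a box relaxation achieves unit AME with a linear per-bit complexity, in the worst case up to a load exceeding one, and on average up to load 1.62. With suitable received powers, LAS achieves it at every load. For an arbitrary initial vector we enlarge Sun's range for every power ratio, to 0.22 for equal powers. We also show that from load 0.86 on, that statement fails for some bounded powers.**

## I. INTRODUCTION

By a theorem of Tse and Verdú [1], the global maximum likelihood (GML) detector has unit asymptotic multiuser efficiency (AME) at every load in large random spreading (LRS) CDMA. Sun [2] gave the same conclusion for all local maximum likelihood (LML) detectors, and hence for wide-sense sequential likelihood ascent search (LAS) [3], at loads below $\alpha^*=\frac12-\frac1{4\ln2}$. The simulations in [2] suggest single-user performance up to load one, but we know of no larger proved range.

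Later work on efficient detectors mainly concerns typical data. Without noise, the box relaxation recovers a typical bit vector at loads below two [4], and its bit error rate (BER) is known [5], [6]. Approximate message passing reaches load about 2.09 [7]. Local optima of the likelihood are studied in [8], [9]. Closest to our work, Papailiopoulos [10] proves that MMSE detection followed by LAS recovers a fixed word on a square Gaussian channel at the GML threshold, an SNR of $2\ln K$. These results do not bound the AME. There the noise vanishes first, so a single misdecoded bit vector among $2^K$ makes the AME zero.

The contribution of this paper is threefold. First, we enlarge the range in which *all* LML detectors have unit AME, and prove that it cannot be extended to all loads. Second, we give LAS detectors with unit AME whose per-bit complexity is linear in the worst case up to a load above one, and on average up to load 1.62. Third, we reach every load by choosing the received powers.

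Several ideas are borrowed. Summing the flip conditions is from [3], confining a descent by a barrier in the metric appears in [10], and counting orthants for the box relaxation appears in [4]. Bit guessing was used for linear programming decoders in [11], and geometric power profiles for successive cancellation in [12].

## II. PROPOSED DETECTORS

### A. LRS-CDMA channel

We use the model of [1], [2]:

$$r=SAb+m. \tag{1}$$

The $N\times K$ matrix $S=(s_1,\dots,s_K)$ has independent equiprobable entries $\pm N^{-1/2}$, and $K/N\to\alpha\in(0,\infty)$. The vector $b$ is uniform on $\{\pm1\}^K$ and $m\sim N(0,\sigma^2I)$. The amplitudes $A=\mathrm{diag}(A_k)$ are deterministic and scaled so that $1\le A_k\le\kappa$. The quasi-large CDMA of [2] is a special case.

Given $S$, let $P_k(\sigma)$ be the BER of user $k$. The AME is $\liminf_{\sigma\to0}(-2\sigma^2\ln P_k(\sigma))/A_k^2$, and it is at most one. A property of $S$ holds *eventually* if it fails with probability $e^{-\Omega(N)}$. It then holds almost surely (a.s.) for all large $K$.

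A decision $\hat b$ has metric $f(\hat b)=\|r-SA\hat b\|^2$ and error vector $x=A(b-\hat b)/2\in\prod_k\{0,\pm A_k\}$. Write $I$ for the support of $x$, $w=|I|$ for its weight, and $h=S^TSx$. Flipping bit $k\in I$ lowers the metric by

$$4(2x_kh_k+x_ks_k^Tm-x_k^2). \tag{2}$$

Call $\hat b$ a *$\theta$-LML point* if no flip lowers the metric by more than $\theta$. An LML detector is one that always outputs a $0$-LML point. Summing (2) over $I$ shows that a $\theta$-LML point satisfies

$$-m^TSx\ \ge\ 2\|Sx\|^2-\|x\|^2-\theta w/4. \tag{3}$$

*Lemma 1*: There is a constant $C_0$, and for any $\delta,\rho,\gamma,\epsilon\in(0,1)$ there are $\rho(\delta),\eta\in(0,1)$, such that eventually:

- (a) $\|S\|\le C_0$;
- (b) $\big|\|Sv\|^2-\|v\|^2\big|\le\delta\|v\|^2$ for all $v$ with at most $\rho(\delta)N$ nonzero entries;
- (c) $\|Sx\|\ge\eta\sqrt N$ for all error vectors of weight at least $\rho N$;
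- (d) $\|Sv\|\ge\eta\sqrt N$ for all $v\in[-\kappa,\kappa]^K$ with $\|v\|\ge\gamma\sqrt N$ and at most $(1-\epsilon)N$ nonzero entries. □

Put $\rho_0=\rho(1/6)$, which does not depend on $\kappa$. Let $\eta_0$ be the constant of (c) for $\rho=\rho_0$. For $\alpha<2$ we take these constants from the case $K=2N$, so that they do not depend on $\alpha$.

### B. LAS with a stopping rule

From a given initial vector, *phase 1* flips any bit that lowers the metric by more than 1, until there is none. Let $\theta$ be the resulting metric divided by $N$. *Phase 2* then flips any bit that lowers the metric by more than $\theta$, until there is none.

Phase 2 makes at most $N$ flips. If $\|m\|\le\sqrt N$, all metrics are $O(N)$, so phase 1 makes $O(N)$ flips. For larger noise we abort it at this bound. With $AS^TSA$ stored, as in [3], a flip costs $O(K)$ arithmetic operations. The per-bit complexity is thus $O(K)$.

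### C. Box relaxation as the initial detector

Given $T\subset\{1,\dots,K\}$ and a guess $c\in\{\pm1\}^T$, make $M$ projected gradient steps, with step size $1/(2\kappa^2C_0^2)$, on

$$\min\{\|r-SAz\|^2:\ z\in[-1,1]^K,\ z_T=c\}. \tag{4}$$

Here $M$ is a constant depending on $\alpha$ and $\kappa$. The resulting *candidate* $\mathrm{sgn}(z)$ costs $O(K)$ operations per bit. It is *accepted* if its metric is at most $\eta_0^2N$.

The *box-LAS detector* runs LAS from the candidate with $T=\emptyset$.

The *extended box-LAS detector* goes through levels $t=0,1,\dots,K$. At level $t$ it tries every cyclic interval $T$ of length $t$ with every guess $c$. It runs LAS from the first accepted candidate, and decides arbitrarily if there is none.

## III. ACHIEVABILITY OF SINGLE-USER PERFORMANCE

### A. Confinement

Call a detector *confined* if, for some $\eta\in(0,1/5]$, the following holds eventually. For every $b$ and every $\|m\|\le\eta\sqrt N$, the output has at most $\rho_0N$ errors and is a $\theta$-LML point with $\theta=25\|m\|^2/N$.

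*Theorem 1*: At any load, a confined detector has the following properties a.s.

(i) All users have AME $1-O(1/K)$. For an LML detector the AME equals one for all large $K$.

(ii) For every $\delta>0$ there is $\sigma_0>0$ such that, for all large $K$ and all $\sigma\le\sigma_0$,

$$\frac1K\sum_kP_k(\sigma)\le13\,e^{-(1-\delta)/(2\sigma^2)}.\qquad\square$$

For equal powers, (ii) gives the single-user exponent in either order of the limits. It also shows that all bits are correct with probability tending to one when $\sigma^{-2}\ge(2+\delta)\ln K$. The GML detector is confined by Lemma 1(c), so in this regime every confined detector agrees with it. The corresponding result [2, Theorem 4] requires $\sigma^{-2}$ of order $K$.

### B. Achievability by all LML detectors

Let $H$ be the binary entropy in nats, and define

$$\phi(q)=\tfrac12\ln q+\frac1{8q},\qquad D(q)=\sqrt{\frac\pi2}\Big(\frac1{2\sqrt q}-\sqrt q\Big),$$

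$$\Psi(q,\beta,s)=\phi(q)+\kappa s\sqrt\beta\,D(q)+\alpha H(\beta/\alpha)-\beta\ln(1+s).$$

Let $\alpha_1(\kappa)$ be the supremum of the loads $\alpha\le1/4$ for which

$$\max_{1/4\le q\le1/2,\ 0\le\beta\le\alpha}\ \inf_{s\ge0}\Psi(q,\beta,s)<0. \tag{5}$$

*Theorem 2*: If $\alpha<\alpha_1(\kappa)$, all LML detectors are confined, and so have unit AME. Moreover, $\alpha_1(\kappa)>\alpha^*$ for every $\kappa$, and $\alpha_1(1)>0.22$. □

The choice $s=0$ gives exactly the range of [2]. The proof in [2] keeps only two error vectors per support in a union bound. Which two are kept depends on $S$, and we do not rely on that step.

In view of [1], one would like Theorem 2 for all loads. This is false, even below load one.

*Theorem 3*: The sequential LAS detector with a uniformly random initial vector, run until no flip lowers the metric, has AME zero for a positive fraction of the users

(i) with probability bounded away from zero, for any $\alpha\ge0.86$ and suitable deterministic amplitudes of bounded ratio;

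(ii) a.s. for all large $K$ and for any amplitudes, if $\alpha\ge C(1+\ln\kappa)$, where $C$ is an absolute constant. □

### C. Achievability by box-LAS

By Theorem 3, a result that reaches full load for all bounded amplitudes must restrict the initial vector. Define

$$\alpha_2=\frac{\ln2}{\max_{0<p<1}pH(p)}=1.620\ldots$$

*Theorem 4*: For arbitrary amplitudes in $[1,\kappa]$ the following hold a.s.

(i) There is $\alpha_0(\kappa)>1$ such that for $\alpha\le\alpha_0(\kappa)$ the box-LAS detector is confined. Its AME tends to one, and its worst-case per-bit complexity is $O(K)$.

(ii) For $\alpha<\alpha_2$ the extended box-LAS detector is confined, so its AME tends to one. Its per-bit complexity, averaged over $b$ and $m$, is $O(K)$ uniformly for $\sigma$ below a positive constant.

(iii) For $\alpha<2$ the box-LAS detector satisfies Theorem 1(ii) with an additional term $e^{-\Omega(K)}$. In particular, it recovers all bits with probability tending to one when $\sigma^{-2}\ge(2+\delta)\ln K$. □

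Part (i) may look surprising. If $K>N$ and $b$ is the sign pattern of a null vector of $SA$, then (4) has other solutions than $b$ even without noise. However, null vectors of a nearly square random matrix have Gaussian-like tails. Those that fit in the box are short, and LAS removes the few errors that they cause.

Part (ii) uses average complexity, the measure adopted in [2]. Part (iii) gives the first-order threshold of [10] for binary chips at all loads below two.

### D. Achievability at every load

*Theorem 5*: For every $\alpha>0$ there are deterministic amplitudes of bounded ratio, and a confined detector that uses only single-bit likelihood ascent and has worst-case per-bit complexity $O(K)$. Its AME tends to one a.s. □

## IV. DISCUSSION

The ranges proved for unit AME are as follows.

| Detector | Amplitudes | Load | Per-bit complexity |
|---|---|---|---|
| Any LML | any bounded | $<\alpha_1(\kappa)$, where $\alpha_1(\kappa)>\alpha^*$ | depends on the detector |
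| Any LML | equal | $\le0.22$ | depends on the detector |
| Box-LAS | any bounded | $\le\alpha_0(\kappa)$, where $\alpha_0(\kappa)>1$ | linear, worst case |
| Extended box-LAS | any bounded | $<1.62$ | linear on average |
| Successive LAS (Theorem 5) | geometric | any | linear, worst case |

Two questions remain open. The first is the exact threshold for all LML detectors, which Theorems 2 and 3 only bracket. The second is whether an efficient detector has unit AME at every load with equal powers. Such a detector would decode random data at vanishing noise beyond the message passing threshold [7], where we know of no polynomial-time method.

The results are asymptotic and we report no simulations. The margin $\alpha_0-1$ given by our proof is very small, and the amplitude ratio in Theorem 5 is very large. The worst-case cost of the extended detector is exponential.

## APPENDIX

Throughout, $C$ and $c$ are positive constants, $g$ is standard normal, and $z_+=\max(z,0)$. Standard net and concentration bounds can be found in [13].

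*Proof of Lemma 1:*

The bound $\|S\|\le C(1+\sqrt\alpha)$ is standard [13]. By [14], (b) holds eventually for supports of size $j$ if $j\ln(eK/j)\le c(\delta)N$. In particular we may take $\rho_0\ge c/(1+\alpha)$.

Let $v\in[-\kappa,\kappa]^K$ and $\|v\|\ge\gamma\sqrt N$. The entries of $Sv$ are independent and, uniformly in $v$, asymptotically normal with variance at least $\gamma^2$. Hence $Ee^{-(Sv)_j^2/(2\eta^2)}\le\eta/\gamma+o(1)$, and Markov's inequality gives

$$\Pr(\|Sv\|\le\eta\sqrt N)\le(2\eta/\gamma)^N$$

for large $N$. A union bound over $3^K$ vectors proves (c).

The set in (d) has an $(\eta\sqrt N/C_0)$-net of size at most $2^K(C/\eta)^{(1-\epsilon)N}$. The union bound over this net is $(C\eta^\epsilon)^N$, which proves (d). □

*Proof of Theorem 1:*

Consider a 1-LML point with $w\le\rho_0N$. Since $w\le\|x\|^2\le\frac65\|Sx\|^2$, inequality (3) gives $\|m\|\|Sx\|\ge\frac12\|Sx\|^2$. Therefore

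$$\|Sx\|\le2\|m\|,\qquad w\le5\|m\|^2,\qquad f(\hat b)\le25\|m\|^2. \tag{6}$$

Fix a small $\delta>0$. If $\|m\|\le\eta'\sqrt N$ with $\eta'$ small enough, the output of a confined detector has $w\le\rho(\delta)N$ and $\theta\le4\delta$. For $x\ne0$, (3) and Lemma 1(b) then give

$$-m^TSx/\|Sx\|\ge(1-3\delta)\|x\|. \tag{7}$$

(i) Choose $\delta$ with $(1-3\delta)^2(1+\kappa^{-2})\ge1$. Suppose $\|m\|\le\kappa$ and $x_k\ne0$. If $w\ge2$, then $\|x\|^2\ge A_k^2(1+\kappa^{-2})$, and (7) gives $\|m\|\ge A_k$. If $w=1$, then (3) gives $\|m\|\ge A_k-\theta/4$.

So bit $k$ is correct whenever $\|m\|<A_k-7\kappa^2/N$. For an LML detector it is correct whenever $\|m\|<A_k$. The claim follows since $-2\sigma^2\ln\Pr(\|m\|\ge d)\to d^2$ as $\sigma\to0$.

(ii) Condition on $b$ and put $p=e^{-(1-3\delta)^2/(2\sigma^2)}$. For $\sigma$ below a constant, the Chernoff bound gives

$$\Pr(\|m\|>\eta'\sqrt N)\le2^{N/2}e^{-\eta'^2N/(4\sigma^2)}\le e^{-\eta'^2N/(8\sigma^2)}, \tag{8}$$

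which is at most $p$ for large $N$. The support determines $x$, so by (7) the event $\{w=j,\ \|m\|\le\eta'\sqrt N\}$ has probability at most $\binom Kjp^j\le(eKp/j)^j$. Splitting the sum at $j=e^2Kp$ yields

$$Ew\le Kp+e^2Kp+eKp\sum_{j\ge1}e^{-(j-1)}\le13Kp.$$

Renaming $\delta$ completes the proof. □

We compare binary and Gaussian chips by a multiplicative form of Lindeberg's method (compare [15]).

*Lemma 2*: Let $F$ be a function of $O(N^2)$ variables whose $i$th derivative in each variable is bounded by $CN^{-i/2}$, for $i=1,2,3$. Then the values of $Ee^F$ for independent signs and for independent standard normals differ by a factor $e^{O(\sqrt N)}$.

*Proof:* As a function of one variable $y$,

$$e^{F(y)-F(0)}=1+ay+a'y^2+O(N^{-3/2}|y|^3e^{C|y|}),\qquad a'=O(1/N).$$

Replacing a sign by a normal variable thus changes the expectation by a factor $1+O(N^{-3/2})$. Replace the variables one at a time. □

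*Proof of Theorem 2:*

The function $\Psi$ increases with $\alpha$, so (5) holds for $\alpha<\alpha_1$. By compactness there is $c>0$ with the following property for large $N$. Each $q\in[1/4,1/2+c]$ and $\beta\in[0,K/N]$ admits $s\le1/c$ with $\Psi\le-c$, where $K/N$ replaces $\alpha$.

By (2), an LML point has $\mathrm{sgn}(x_k)h_k-A_k/2\le|s_k^Tm|/2$ on $I$. It therefore suffices to find $\eta>0$ such that eventually no error vector with $\beta=w/N\ge\rho_0$ satisfies

$$\sum_{k\in I}\big(\mathrm{sgn}(x_k)h_k-A_k/2\big)_+\le\eta N. \tag{9}$$

We shall choose $\lambda$ large, then $\eta$ small, then $L$ large. The constants $C$ below do not depend on these three.

*Step 1: smoothing.* Let $\zeta\in\mathbb R^N$ have independent entries with density $\pi^{-1}\mathrm{sech}$. Their variance is below 4. Put

$$u=Sx+\eta\zeta,\qquad y=S^Tu,\qquad B=\{j:|u_j|>L\}.$$

A tilde denotes deletion of the rows in $B$. Define

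$$\tilde y=\tilde S^T\tilde u,\quad V=\|x\|^2/N,\quad Q=\|\tilde u\|^2/N,\quad q=Q/V,\quad z_k=\mathrm{sgn}(x_k)y_k-A_k/2.$$

Suppose (9) holds and $\|S\|\le C_0$. With probability at least $1/2$ we have $\|\zeta\|\le2\sqrt N$, and then

$$\sum_I(z_k)_+\le C\eta N,\qquad \min(x^T\tilde y,\,x^Ty)\ge(Q-C\eta)N,\qquad \|u\|^2\le(V/2+C\eta)N. \tag{10}$$

The last inequality follows from $\|u\|^2-C\eta N\le x^Ty\le\|x\|^2/2+C\eta N$. In particular $q\le1/2+C\eta$ and $|B|\le CN/L^2$.

We may also assume $q\ge1/4$. Otherwise $\|\tilde Sx\|^2\le(1/4+C\eta)VN$. Since $Ee^{-3(Sx)_j^2/(2V)}\to1/2$, this has probability at most $e^{(3/8+C\eta)N}(1/2+o(1))^{N-|B|}$ for fixed $x$ and $B$. The union over $x$ and $B$ is exponentially small, because $\frac38-\ln2+\frac14\ln3<0$.

It remains to bound the sum over $x$ of the probability that (10) holds with $q\ge1/4$.

*Step 2: an exponential weight.* Group the pairs $(x,u)$ by $B$, by $w$, and by $V$ and $Q$ rounded to multiples of $1/N$. For each $B$ there are polynomially many groups, and rounding changes the exponents below by $O(1)$. In each group fix $s$ with $\Psi\le-c$. Put $\ell=\kappa s\sqrt{\pi q\beta/2}$ and

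$$W_k=\exp\Big\{\frac{x_k\tilde y_k}{2Q}-\frac{A_k^2}{8Q}+\frac{\ell A_kz_k}{Q}-\lambda(z_k)_+\Big\}.$$

By (10),

$$\frac1N\ln\prod_IW_k\ \ge\ \frac12-\frac1{8q}-\ell\Big(\frac1{2q}-1\Big)-C\lambda\eta. \tag{11}$$

We apply Markov's inequality to this product.

Given $S$ and $x$, the density of $u$ is $\prod_j\varphi(u_j-(Sx)_j)$, where $\varphi(z)=(\pi\eta)^{-1}\mathrm{sech}(z/\eta)$. Write the expectation as an integral over $u$, and fix $u$. Bound $\varphi$ by $1/\eta$ on the rows in $B$, and condition on those rows of $S$. Then $t=y-\tilde y$ is fixed and does not depend on $x$.

Apply Lemma 2 to the remaining entries of $\sqrt NS$, with

$$F=\sum_I\ln W_k+\sum_{j\notin B}\ln\varphi(u_j-(Sx)_j).$$

For this purpose replace $z_+$ by a smooth function within $\lambda^{-2}$ of it. The derivative bounds hold because entry $(j,k)$ affects only $(Sx)_j$ and $y_k$, at rates at most $\kappa/\sqrt N$ and $L/\sqrt N$. At the cost of a factor $e^{CN/\lambda+O(\sqrt N)}$, we may thus take $\tilde S$ Gaussian.

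*Step 3: the Gaussian calculation.* Now the $\tilde y_k$ are independent $N(0,Q)$. Given $\tilde y$, the vector $\tilde Sx$ is Gaussian with covariance $V(\mathrm{Id}-ee^T)$, where $e=\tilde u/\|\tilde u\|$. The logarithm of $\prod_{j\notin B}\varphi$ is $(\sqrt N/\eta)$-Lipschitz. Restoring the missing Gaussian direction therefore costs a factor $e^{O(\sqrt N)}$, and

$$E\Big[\prod_{j\notin B}\varphi(u_j-(Sx)_j)\ \Big|\ \tilde y\Big]\le e^{O(\sqrt N)}(2\pi V)^{-(N-|B|)/2}. \tag{12}$$

The first two terms in the exponent of $W_k$ shift the mean of $\tilde y_k$ by $x_k/2$. With $Y=t_k+\sqrt Qg$ and $a=\ell A_k/Q$, this gives

$$\sum_{x_k=\pm A_k}EW_k=Ee^{-a|Y|}+Ee^{-(\lambda-a)|Y|}.$$

The second term is at most $C/\lambda$. The first is largest at $t_k=0$. Since $|g|$ has a log-concave density on $[0,\infty)$, it is dominated in convex order by the exponential variable with the same mean. Using $Q\le q\kappa^2\beta$, we get

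$$Ee^{-a|Y|}\le\frac1{1+a\sqrt{2Q/\pi}}\le\frac1{1+s}.$$

Hence the sum of $E\prod_IW_k$ over all $x$ of weight $w$ is at most

$$\binom Kw\Big(\frac1{1+s}+\frac C\lambda\Big)^w. \tag{13}$$

The vector $\tilde u$ ranges over a ball of radius $\sqrt{QN+1}$. Its volume times (12) is at most $(eq)^{N/2}e^{\epsilon_LN}$, where $\epsilon_L\to0$ as $L\to\infty$. The choice of $B$, the factor $\eta^{-|B|}$ and the integral over $u_B$ contribute another factor of the form $e^{\epsilon_LN}$.

Combining this with (11) and (13) bounds the probability by

$$\exp\{N(\Psi+C/\lambda+C\lambda\eta+2\epsilon_L+o(1))\},$$

which is exponentially small. This proves confinement.

*Step 4: the constants.* The function $\phi$ increases on $[1/4,1/2]$, and $\phi(1/2)=-\alpha^*\ln2$. At $\alpha=\alpha^*$ we thus have $\Psi(q,\beta,0)\le0$, with equality only at $(q,\beta)=(1/2,\alpha/2)$. At that point $D=0$, so every $s>0$ gives $\Psi<0$. By compactness, (5) holds at $\alpha^*$ and slightly above it.

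For $\kappa=1$ and $\alpha=0.22$, use $\sqrt\beta\le0.15+\beta/0.6$ and maximize over $\beta$. This gives

$$\Psi\le U(q,s)=\phi(q)+0.15sD(q)+0.22\ln\Big(1+\frac{e^{sD(q)/0.6}}{1+s}\Big).$$

For $q\le1/2$, both $\phi$ and $D$ are convex in $\ln q$, and hence so is $U$. It suffices to check the following endpoints.

| Interval of $q$ | $s$ | $U$ at left end | $U$ at right end |
|---|---|---|---|
| $[0.25,0.38]$ | 0 | −0.0407 | −0.0024 |
| $[0.38,0.42]$ | 0.6 | −0.0039 | −0.0017 |
| $[0.42,0.50]$ | 1 | −0.0031 | −0.0074 |

Thus (5) holds at $0.22$ and slightly above it. □

*Proof of Theorem 3:*

Call an error vector $x$ a *trap* if setting any one of its nonzero entries to zero strictly increases $\|Sx\|$. Given a trap, choose $b_k=\mathrm{sgn}(x_k)$ on $I$, and choose $b_k$ with $b_kh_k\ge0$ off $I$. When $m=0$, every flip of $\hat b=b-2A^{-1}x$ strictly increases the metric. The same is then true for small $m$.

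With probability $4^{-K}$, this $b$ is sent and the detector starts at $\hat b$. So all users in $I$ have AME zero, and it suffices to find a trap of weight $\Omega(K)$.

(ii) Let $j=\lfloor cN/\alpha\rfloor\le\min(\rho_0N,K/10)$. The $2^K$ points $SAb$ lie in a ball of radius $C\kappa\alpha\sqrt N$. That ball is covered by $(C\kappa\alpha^{3/2})^N$ balls of radius $\sqrt j/2$, which is fewer than $2^{K/2}$ under the hypothesis.

One small ball therefore contains more than $2^{K/2}$ of the points. Two of them come from bit vectors at Hamming distance above $K/10$. This gives an error vector of weight above $j$ with $\|Sx\|^2\le j/4$.

Set its entries to zero one at a time, as long as $\|Sx\|$ does not increase. Every error vector of weight $j$ has $\|Sx\|^2\ge5j/6$. The process therefore stops at a trap of weight above $j$.

(i) We let many weak users cancel more than half of the error energy of a few strong users. The amplitudes can be rescaled at the end.

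*Step 1: cancellation.* Take $n=\lfloor\mu N\rfloor$ strong users, with $\mu<0.002$ to be chosen, and put $z=\sqrt{N/n}\sum_{k\le n}s_k$. All other users are weak. Among them take $L$ groups of $\lfloor dN\rfloor$ users, where $d=0.858/L$. Define

$$Q_0=1,\qquad Q_l=(1-0.809d+5d^{3/2})Q_{l-1}.$$

Group $l$ gets amplitude $a_l=1.2\sqrt{Q_{l-1}}$, and the remaining weak users get amplitude 1. Since $0.809\cdot0.858>\ln2$, we can fix $L$ so large that $1/4<Q_L<1/2$.

Start from $u_0=z$. If $\|u_{l-1}\|^2\le N/4$, put $x_k=0$ in group $l$. Otherwise put

$$g_k=s_k^Tu_{l-1},\qquad x_k=-a_l\,\mathrm{sgn}(g_k)\,1\{|g_k|>a_l/2\}.$$

Let $u_l=u_{l-1}+\sum x_ks_k$, summing over the group. We claim that, with probability tending to one,

$$\|u_l\|^2\le(Q_l+o(1))N,\qquad\|u_l\|_\infty=O(\sqrt{\ln N}).$$

This is clear for $l=0$, and when the group is set to zero. In the other case condition on $u_{l-1}$. By the Berry–Esseen theorem, the $g_k$ are asymptotically $N(0,Q')$ with $Q'=\|u_{l-1}\|^2/N$. The same theorem gives $E[x_kS_{jk}]=O(\|u_{l-1}\|_\infty/N)$, because changing the sign of $S_{jk}$ moves $g_k$ by at most $2\|u_{l-1}\|_\infty/\sqrt N$. Hoeffding's inequality now gives the second bound.

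The submatrix of the group has norm tending to $1+\sqrt d$ [16]. Expanding the square therefore gives

$$\|u_l\|^2/N\le Q'-d\,E(2a_l\sqrt{Q'}|g|-a_l^2)_++5d^{3/2}Q_{l-1}+o(1).$$

The right side increases with $Q'$, its derivative being at least $1-2d$. Since $E(2.4|g|-1.44)_+>0.809$, the claim follows.

*Step 2: the strong amplitude.* Define

$$\Phi(t)=\min_x\{\|tz+Sx\|^2+\nu\|x\|^2\},$$

where $x$ ranges over error vectors on the weak users. Fix a minimizer as a function of $t$, $z$ and the weak sequences, and put $u=tz+Sx$.

By Step 1 there are small $\nu,\gamma>0$, independent of $\mu$, such that $\Phi(1)\le(1/2-3\gamma)N$ and $\|z\|^2\le2N$ with probability tending to one. Also $\Phi(0)=0$, $\|u\|\le t\|z\|$, and $\Phi'(t)=2z^Tu$ for almost all $t$.

Thus $\Phi'(t)/N-t$ is at least $-5t$, and its integral over $[0,1]$ is at most $-3\gamma$. It is therefore at most $-2\gamma$ on a subset of $[2\gamma/5,1]$ of measure at least $\gamma/5$. By Fubini's theorem there is a deterministic $t\in[2\gamma/5,1]$ such that, with probability at least $\gamma/6$,

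$$z^Tu\le(t/2-\gamma)N,\qquad\|u\|^2\le2N. \tag{14}$$

Give the strong users amplitude $A_s=t\sqrt{N/n}$, and extend $x$ by the value $A_s$ on them. Then $Sx=u$.

*Step 3: approximate stability.* Put $\omega=\min(\nu,\gamma)/2$. Minimality gives $\mathrm{sgn}(x_k)h_k\le(1/2-\omega)A_k$ for every weak $k\in I$.

Condition on $z$ and the weak sequences. The rows of the strong submatrix remain independent, and its columns are exchangeable. On (14), each strong $h_k=s_k^Tu$ thus has mean

$$z^Tu/\sqrt{nN}\le(1/2-\omega)A_s-\gamma/(2\sqrt\mu).$$

By Hoeffding's inequality it exceeds its mean by $a$ with probability at most $e^{-a^2/4}$. Markov's inequality shows that, with conditional probability at least $1/2$,

$$\Delta:=\sum_{k\in I}\big(\mathrm{sgn}(x_k)h_k-(1/2-\omega)A_k\big)_+^2\le8n\,e^{-\gamma^2/(16\mu)}.$$

*Step 4: a trap.* Let $j=\lfloor n/2\rfloor$, and take $\mu\le\rho(\omega)$. For $T\subset I$ with $|T|=j$, Lemma 1(b) gives

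$$\|S(x-x_T)\|^2-\|Sx\|^2=\|Sx_T\|^2-2\sum_Tx_kh_k\ge\omega\|x_T\|^2-2\sqrt\Delta\,\|x_T\|.$$

All amplitudes are at least $2\gamma/5$, so the right side is positive when $\mu$ is small enough.

Among all $T\subset I$ with $|T|\le j$, take a largest minimizer of $\|S(x-x_T)\|$. It has $|T|<j$. Hence $x-x_T$ is a trap of weight at least $n/2$. It exists with probability at least $\gamma/12-o(1)$. □

Theorem 4 needs two more lemmas.

*Lemma 3*: Let $K=N$. For every $\gamma>0$ there is $\eta>0$ such that eventually $\|Sv\|\ge\eta\sqrt N$ for all $v\in[-\kappa,\kappa]^N$ with $\|v\|\ge\gamma\sqrt N$.

*Proof:* By scaling, it suffices to treat

$$\mathcal V_R=\{v:\|v\|=\sqrt N,\ \|v\|_\infty\le R\}$$

for fixed $R\ge1$. Let $\xi\sim N(0,I_N)$. For $v\in\mathcal V_R$,

$$2\xi^Tv=\|\xi\|^2+N-\|\xi-v\|^2\le\|\xi\|^2+N-\sum_j(|\xi_j|-R)_+^2.$$

Hence $E\max_{\mathcal V_R}\xi^Tv\le(1-c_R)N$, where $c_R=\frac12E(|g|-R)_+^2>0$. On the other hand, clipping and normalizing $\xi$ shows that $E\max_{\mathcal V_{R'}}\xi^Tv\ge(1-c_R/2)N$ for a large fixed $R'$ and all large $N$.

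Let $G$ be an $N\times N$ standard Gaussian matrix. Gordon's inequality [17] states that, for closed sets $X,Y$ of unit vectors,

$$E\min_{v\in X}\max_{p\in Y}p^TGv\ge E\max_{p\in Y}\xi^Tp-E\max_{v\in X}\xi^Tv.$$

Apply it to the normalizations of $\mathcal V_R$ and $\mathcal V_{R'}$, and use Gaussian concentration. With probability $1-e^{-\Omega(N)}$, this gives $\|Gv\|_1\ge c_RN^{3/2}/(4R')$ on $\mathcal V_R$.

Put $\Lambda(X,v)=\sum_j\ln\cosh((Xv)_j/\sqrt N)$ for a matrix $X$. By convexity of $\ln\cosh$, there is $c>0$ with

$$\Pr\big(\min_{\mathcal V_R}\Lambda(G,v)\le cN\big)\le e^{-cN}.$$

Choose $\eta$ with $(1+C_0)^2\eta^2\le c/2$. Take an $\eta\sqrt N$-net $\mathcal N$ of $\mathcal V_R$ with $|\mathcal N|\le(3/\eta)^N$, and a constant $\tau$ with $|\mathcal N|^{1/\tau}\le e^{cN/4}$. Define

$$Z(X)=\Big(\sum_{v\in\mathcal N}e^{-\tau\Lambda(X,v)}\Big)^{1/\tau}.$$

Then $EZ(G)\le2e^{-3cN/4}$. The net points have bounded entries, so Lemma 2 applies to $\ln Z$. It gives $EZ(\sqrt NS)\le e^{-cN/2}$ for large $N$.

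If $\|S\|\le C_0$ and $\|Sv\|<\eta\sqrt N$ for some $v\in\mathcal V_R$, then a net point has $\Lambda\le cN/4$. In that case $Z(\sqrt NS)\ge e^{-cN/4}$, and Markov's inequality finishes the proof. □

*Lemma 4*: Let $K\le2N$, $0<\epsilon<1/3$ and $\gamma>0$. There are $\eta>0$ and a deterministic subspace $\mathcal W\subset\mathbb R^N$ of dimension $d=\lfloor(1-3\epsilon)N\rfloor$ such that the following holds eventually. If $v\in[-\kappa,\kappa]^K$, $\|Sv\|\le\eta\sqrt N$, and some nonzero $p\in\mathcal W$ has $v_ks_k^Tp\ge0$ for all $k$, then $\|v\|\le\gamma\sqrt N$.

*Proof:* By Kashin's theorem [18], there is a subspace $\mathcal W$ of dimension $d$ on which $\|p\|_1\ge c\sqrt N\|p\|$, with $c=c(\epsilon)$. Normalize $\|p\|=\sqrt N$. The entries of $p$ exceeding $2/c$ in magnitude contribute at most $cN/2$ to $\|p\|_1$. The other entries therefore have Euclidean norm at least $c\sqrt N/2$. The Berry–Esseen theorem gives $\Pr(|s_k^Tp|\le2\tau)\le C\tau$ for fixed $\tau$ and large $N$.

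Let $J(p)=\{k:|s_k^Tp|\le\tau\}$. Take a net of radius $\tau\sqrt{\epsilon N}/C_0$ on the sphere of $\mathcal W$, of size at most $(C/\tau)^d$. If $|J(p)|>(1-\epsilon)N$ for some $p$, then a net point $p'$ has $|s_k^Tp'|\le2\tau$ for more than $(1-2\epsilon)N$ indices. This has probability at most

$$2^K(C/\tau)^d(C\tau)^{(1-2\epsilon)N}\le(C\tau^\epsilon)^N.$$

So for small fixed $\tau$, eventually $|J(p)|\le(1-\epsilon)N$ for all $p$.

For $v$ and $p$ as in the statement, put $J=J(p)$. Then $\tau\|v_{J^c}\|_1\le p^TSv\le\eta N$, so $\|v_{J^c}\|^2\le\kappa\eta N/\tau$. It follows that $\|Sv_J\|\le(\eta+C_0\sqrt{\kappa\eta/\tau})\sqrt N$. For small $\eta$, Lemma 1(d) gives $\|v_J\|\le\gamma\sqrt N/2$, and also $\|v_{J^c}\|\le\gamma\sqrt N/2$. □

*Proof of Theorem 4:*

Assume $\|m\|\le\eta\sqrt N$, where $\eta\le\min(\eta_0/2,1/5)$ will be taken small.

*Acceptance implies confinement.* Suppose LAS starts from an accepted candidate. The metric does not increase, so every iterate has $2\|Sx\|\le(\eta_0+\eta)\sqrt N$. Lemma 1(c) gives $w<\rho_0N$. By (6), phase 2 uses $\theta\le25\|m\|^2/N$. This is the condition for confinement. The extended detector is therefore confined, since level $K$ contains the candidate $b$, which is accepted.

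*A criterion for acceptance.* Suppose the guess in (4) is $c=b_T$, so that $b$ is feasible. After $M$ projected gradient steps, the objective exceeds its minimum by at most $CN/M$ [19, Theorem 3.1]. Thus $\|r-SAz\|^2\le\|m\|^2+CN/M$. For large $M$, the vector $v=A(b-z)/2$ satisfies

$$0\le b_kv_k\le\kappa,\qquad v_T=0,\qquad\|Sv\|\le2\eta\sqrt N. \tag{15}$$

The error vector of $\mathrm{sgn}(z)$ has norm at most $2\|v\|$. Hence the candidate is accepted if $\|v\|\le\gamma\sqrt N$, where $\gamma=\eta_0/(8C_0)$.

(i) Suppose $K\le(1+\epsilon)N$, adding dummy columns if $K<N$. Split $v$ into its first $N$ entries $v'$ and the rest $v''$. Then

$$\|v''\|\le\kappa\sqrt{\epsilon N},\qquad\|Sv'\|\le(2\eta+C_0\kappa\sqrt\epsilon)\sqrt N.$$

For small $\eta$ and $\epsilon$, depending only on $\kappa$, Lemma 3 gives $\|v'\|\le\gamma\sqrt N/2$. We also have $\|v''\|\le\gamma\sqrt N/2$. So the candidate with $T=\emptyset$ is accepted for every $b$. Take $\alpha_0=1+\epsilon/2$.

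(iii) Choose $\epsilon$ with $\alpha<2(1-3\epsilon)$, and take $\mathcal W$ and $d$ from Lemma 4. Let $E_T$ be the set of those $b$ for which no nonzero $p\in\mathcal W$ has $b_ks_k^Tp\ge0$ for all $k\notin T$. By (15) and Lemma 4, the correct guess on $T$ is accepted whenever $b\notin E_T$, provided $\eta$ is small.

By Cover's theorem [20], $n$ vectors in general position in $\mathbb R^d$ admit exactly $2\sum_{i<d}\binom{n-1}i$ sign patterns that are strictly separable by a hyperplane through the origin. Passing to a limit of unit normals shows that arbitrary vectors admit at least as many in our weak sense.

Put $n=K-|T|$. For every $S$, the set $E_T$ is thus empty if $n\le d$. For $d<n\le K<2d$,

$$\Pr{}_b(E_T)\le\Pr(\mathrm{Bin}(n,\tfrac12)\ge d)\le e^{-n(\ln2-H(d/n))}. \tag{16}$$

In particular $\Pr_b(E_\emptyset)=e^{-\Omega(K)}$. The proof of Theorem 1(ii) is conditional on $b$ and applies to each $b\notin E_\emptyset$. This proves (iii).

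(ii) Choose $\epsilon$ with $\alpha<\alpha_2(1-3\epsilon)$. Level $t=K-n$ fails only if $b\in E_T$ for all $K$ cyclic intervals $T$ of length $t$. The event $E_T$ depends only on the bits outside $T$, and each bit lies outside exactly $n$ of these intervals. The generalized Hölder inequality [21] and (16) give

$$\Pr{}_b\Big(\bigcap_TE_T\Big)\le\prod_T\Pr{}_b(E_T)^{1/n}\le2^{-K}e^{KH(p)},\qquad p=d/n.$$

Level $t+1$ has at most $K2^{t+1}$ candidates. The expected number tried there is therefore at most

$$2K\,2^{-n}e^{KH(p)}=2K\exp\Big\{\frac{KpH(p)-d\ln2}{p}\Big\}=e^{-\Omega(N)},$$

uniformly in $t$.

Finally, the event $\|m\|>\eta\sqrt N$ costs at most $K2^{K+1}$ candidates. By (8), its contribution to the mean is exponentially small when $\sigma$ is below a suitable constant. The expected total number of candidates is thus $1+o(1)$. □

*Proof of Theorem 5:*

Divide the users into $L$ tiers of $n=\lfloor\rho_0N/200\rfloor$ users, the last tier possibly smaller. Give tier $l$ the amplitude $a_l=2^{L-l}$. Since $\rho_0$ does not depend on the amplitudes, $L$ and the amplitude ratio are bounded.

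At stage $l=1,\dots,L$, add tier $l$ with all its bits set to $+1$. Run phase 1 on tiers $1,\dots,l$, omitting the later tiers from the metric. After stage $L$, run phase 2. There are boundedly many stages, so the per-bit complexity is $O(K)$.

Let $\|m\|\le\sqrt n$. At stage $l$ the effective noise $m_l$ is $m$ plus the signals of the later tiers. Lemma 1(b) gives $\|m_l\|\le2.1a_l\sqrt n$. We show by induction that stage $l$ ends with

$$w\le176n,\qquad\sqrt f\le5\|m_l\|.$$

This is trivial for $l=0$, with no active users and $a_0=2^L$.

Stage $l+1$ then begins with $w\le177n$ and

$$\sqrt f\le10.5a_l\sqrt n+1.1a_{l+1}\sqrt n=22.1a_{l+1}\sqrt n.$$

The metric does not increase, so $\|Sx\|\le12.1a_{l+1}\sqrt n$ throughout the stage. All active amplitudes are at least $a_{l+1}$. By Lemma 1(b), $w\le\rho_0N$ therefore implies $w\le176n$. Since a flip changes $w$ by one, this bound persists through the stage. At its end, (6) gives $\sqrt f\le5\|m_{l+1}\|$.

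The same weight bound persists in phase 2. Since $m_L=m$, that phase uses $\theta\le25\|m\|^2/N$. The detector is thus confined, and Theorem 1 applies. □
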